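# AA production in the IDM – maximal and guaranteed reach at muon colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the reach of $\mu^+\mu^-\to\nu\bar\nu AA$ in the Inert Doublet Model over the entire allowed parameter space, using the 1000-event criterion of earlier benchmark studies. At tree level the largest accessible mass sum is $0.295\sqrt s$. This is 2.95 TeV at a 10 TeV collider and 8.85 TeV at a 30 TeV collider, compared with about 2 TeV for the heaviest $AA$ benchmarks studied so far. Explicit points that pass the usual constraints attain this limit. We also prove a lower bound on the cross section that holds for any charged scalar mass. Evaluated at next-to-leading logarithmic accuracy, it makes every point with a mass sum below 0.9 TeV accessible at 30 TeV.

## 1. Introduction

We consider the pair production of the unstable neutral scalar $A$ of the Inert Doublet Model (IDM) [1,2]. This is the most elusive of the channels surveyed in [3,4], since it has no Drell–Yan contribution. Those works call a point accessible if it yields 1000 events. They find $AA$ mass sums up to 1.4 TeV at a 10 TeV muon collider and 2 TeV at a 30 TeV one. The points are required to satisfy positivity, a global inert vacuum, unitarity and perturbativity, as well as electroweak precision, collider and dark matter bounds. We keep this criterion and these constraints.

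The closest later work is [5], a signal and background analysis of the same process at 10 TeV with $M_A\le 1$ TeV and couplings close to $4\pi$. Other fusion channels are simulated in [6] for masses up to 1 TeV, and in [7,8] for $Z$ fusion. These studies rely on scans or selected points. To our knowledge, neither the largest possible $AA$ reach nor a reach common to all points has been determined. We derive both.

Several ingredients are known. The helicity decomposition follows two-photon physics [9]. The longitudinal $W$ luminosity is that of [10], applied to scalar pairs in [11]. The role of $\lambda_3$ in longitudinal $W$ amplitudes is familiar from dark matter annihilation [12], and the related growth of fusion rates with mass splittings was seen numerically in [5,7]. All new numbers below are evaluations of closed formulas. No simulation is used.

## 2. Inert Doublet Model

The potential is
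$$
V=\mu_1^2|\Phi_1|^2+\mu_2^2|\Phi_2|^2+\tfrac{\lambda_1}{2}|\Phi_1|^4+\tfrac{\lambda_2}{2}|\Phi_2|^4+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\tfrac{\lambda_5}{2}\big[(\Phi_1^\dagger\Phi_2)^2+\text{h.c.}\big].
$$
The squared masses of $H$, $A$ and $H^\pm$ are $\mu_2^2+\lambda v^2/2$, with $\lambda$ equal to $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$, $\bar\lambda=\lambda_3+\lambda_4-\lambda_5$ and $\lambda_3$, respectively. The lightest state $H$ is the dark matter candidate. We write
$$
M=M_A,\qquad \Delta=M_{H^\pm}^2-M^2=\tfrac12(\lambda_3-\bar\lambda)v^2 ,
$$
and use $v=246.2$ GeV, $m_h=125.1$ GeV and $m_W=80.38$ GeV. Thus $g^2=0.4263$ and $\lambda_1=0.258$.

Positivity requires $\lambda_3,\bar\lambda>-\sqrt{\lambda_1\lambda_2}$. Perturbativity limits the quartic vertices to $4\pi$ (see [5]), so that $\lambda_3,\bar\lambda,3\lambda_2\le4\pi$. Every allowed point therefore obeys
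$$
-1.04<\lambda_3,\ \bar\lambda\le4\pi . \tag{1}
$$

Throughout, $\sigma$ is the tree-level $W$-fusion cross section for unpolarized beams. The annihilation diagrams with $Z\to\nu\bar\nu$ form a separate gauge-invariant set and are not included. Table 1 lists the collider options and our results.

| $\sqrt s$ [TeV] | $\int\mathcal L$ [ab$^{-1}$] | 1000 events [fb] | reach in [3] | maximal reach | guaranteed reach |
|---|---|---|---|---|---|
| 10 | 10 | 0.1 | 1.4 | **2.95** | – |
| 30 | 90 | 0.0111 | 2 | **8.85** | **0.9** |

*Table 1: Reach in the mass sum $2M$, in TeV. No allowed point is accessible above the maximal reach. Every allowed point is accessible below the guaranteed reach.*

## 3. Off-shell amplitudes

Consider $\mu^-(p_1)\mu^+(p_2)\to\nu(p_1')\bar\nu(p_2')A(k_1)A(k_2)$. With $q_i=p_i-p_i'$, define
$$
Q_i^2=-q_i^2,\quad D_i=Q_i^2+m_W^2,\quad \hat s=(q_1+q_2)^2,\quad \beta=\sqrt{1-4M^2/\hat s},
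$$
$$
\omega=q_1\!\cdot q_2=\tfrac12(\hat s+Q_1^2+Q_2^2),\quad X=\omega^2-Q_1^2Q_2^2,\quad e_i=\omega-Q_i^2 .
$$
We work in the $AA$ rest frame, with $q_1$ along the polar axis. The momentum $k_1$ has angles $(\theta,\psi)$ and transverse part $k_T\hat k$.

The $H^\pm$ propagators have denominators $n\mp z$, where $n=\omega+\Delta$ and $z=\beta\sqrt X\cos\theta$. Since $\omega-|z|\ge\hat s(1-\beta)/2\ge M^2$, we have
$$
S\equiv\frac1{n-z}+\frac1{n+z}\le\frac{2}{M_{H^\pm}^2}. \tag{2}
$$

The lepton currents $J_i$ are conserved. The contact, $h$-exchange and $H^\pm$-exchange diagrams then sum to
$$
\mathcal M=\frac{g^4}{4}\frac{J_{1\mu}t^{\mu\nu}J_{2\nu}}{D_1D_2},\qquad
t^{\mu\nu}=Fg^{\mu\nu}-\frac{2k_1^\mu k_2^\nu}{n-z}-\frac{2k_2^\mu k_1^\nu}{n+z},\qquad
F=1+\frac{\bar\lambda v^2}{\hat s-m_h^2}. \tag{3}
$$

**Currents.** Let $\epsilon_1=(\omega q_1+Q_1^2q_2)/(Q_1\sqrt X)$, and define $\epsilon_2$ by $1\leftrightarrow2$. These are unit timelike vectors with $\epsilon_i\cdot q_i=0$ and $\epsilon_1\cdot\epsilon_2=\omega/(Q_1Q_2)$. The vector $p_i+p_i'$ is orthogonal to $q_i$ and has square $Q_i^2$. Hence, up to phases of the currents,
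$$
p_i+p_i'=Q_i(c_i\epsilon_i+s_i\hat n_i),\qquad J_i=Q_i(s_i\epsilon_i+j_i),\qquad j_i=c_i\hat n_i+i\hat n_i' .
$$
Here $c_i^2-s_i^2=1$, $\hat n_i$ is a transverse unit vector, and $\hat n_i'$ is $\hat n_i$ rotated by $90^\circ$. The relative orientation is fixed by $|J_1\cdot J_2|^2=16(p_1\cdot p_2')(p_2\cdot p_1')$, which vanishes at $c_1=c_2=1$.

With $\varphi$ the angle between $\hat n_1$ and $\hat n_2$, the Euclidean product $j_1\cdot j_2$ is
$$
w=(c_1c_2-1)\cos\varphi+i(c_1-c_2)\sin\varphi .
$$

**Helicity amplitudes.** We use $2k_1\cdot\epsilon_1=(X-ze_1)/(Q_1\sqrt X)$, its analogues, and $e_1e_2=\omega\hat s-X$. The components of $t^{\mu\nu}$ become
$$
T_2=k_T^2S,\qquad T_0=F-k_T^2S,\qquad T_1=\frac{2k_T\beta\cos\theta\,(\Delta e_1-Q_1^2e_2)}{Q_1(n^2-z^2)}, \tag{4}
$$
$$
Q_1Q_2T_L=(F-1)\,\omega+\frac{(n-\hat s\beta^2\cos^2\theta)(\omega\Delta+Q_1^2Q_2^2)+\Delta z^2}{n^2-z^2}. \tag{5}
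$$
Here $T_L=\epsilon_1\cdot t\cdot\epsilon_2$. The amplitudes $T_0$ and $T_2$ are transverse, with $|J_z|=0$ and $2$. The mixed amplitudes are $T_1$ and its mirror image $T_1'$.

The contraction $J_1\cdot t\cdot J_2/(Q_1Q_2)$ is a sum of three pieces with different harmonics in $\psi$:

- Harmonic 0 is $s_1s_2T_L-wT_0$.
- Harmonics $\pm1$ give $a_1=s_1(\hat k\cdot j_2)T_1+s_2(\hat k\cdot j_1)T_1'$.
- Harmonics $\pm2$ have mean square $UT_2^2$, with $U=\frac14[(c_1+1)^2(c_2+1)^2+(c_1-1)^2(c_2-1)^2]$.

These pieces do not interfere after integration over $\psi$.

**Phase space.** Let $x_1=2p_2\cdot q_1/s$ and $x_2=2p_1\cdot q_2/s$. Each neutrino contributes $dx_i\,dQ_i^2/(16\pi^2)$ and an average over its laboratory azimuth. The $AA$ pair contributes $\beta/(16\pi)$. The flux and spin average give $1/(8s)$.

We change variables using $sx_{2,1}=\omega+\sqrt X\,c_{1,2}$. The laboratory azimuth $\varphi_{\rm lab}$ between the neutrinos is related to $\varphi$ by evaluating the determinant of $p_1,p_2,q_1,q_2$ in both frames:
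$$
2s\,p'_{1T}p'_{2T}|\sin\varphi_{\rm lab}|=\sqrt X\,Q_1Q_2s_1s_2|\sin\varphi| .
$$
This gives the exact representation
$$
\sigma=\mathcal N\int_{4M^2}^{s}\! d\hat s\,\beta\int\! dQ_1^2dQ_2^2\,\frac{Q_1^2Q_2^2}{D_1^2D_2^2}\int\! d\mu\,
\Big\langle|s_1s_2T_L-wT_0|^2+UT_2^2+|a_1|^2\Big\rangle . \tag{6}
$$
The brackets average over $(\theta,\psi)$, and
$$
\mathcal N=\frac{g^8}{512\pi(16\pi^2)^2},\qquad d\mu=\frac{\sqrt X}{4s^2}\,dc_1dc_2\frac{d\varphi}{2\pi}\,\delta(K-2s),
$$
$$
K\equiv4p_1\!\cdot p_2=\omega(c_1c_2+1)+\sqrt X(c_1+c_2)-Q_1Q_2s_1s_2\cos\varphi .
$$
The $T$'s are real and do not depend on the variables in $d\mu$.

**Collinear limit.** If either virtuality vanishes, then $c_i=(2-x_i)/x_i$, the angle $\varphi$ is uniformly distributed, and $x_1x_2=y\equiv2\omega/s$. Elementary integration gives
$$
\int\! d\mu\,\big\{s_1^2s_2^2,\ |w|^2,\ U,\ s_1s_2\,\mathrm{Re}\,w\big\}=\frac{\{4\ell_L,\ \ell_0,\ \ell_2,\ 0\}}{(2\omega)^2}, \tag{7}
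$$
where
$$
\ell_L=(1+y)\ln\tfrac1y-2(1-y),\quad \ell_0=2\ln\tfrac1y-3+4y-y^2,\quad \ell_2=(2+4y+y^2)\ln\tfrac1y-3(1-y^2).
$$
The sum $\ell_0+\ell_2$ reproduces the standard transverse luminosity function.

## 4. Maximal reach

### 4.1 Heavy scalars

For $Q_i\to0$, eq. (5) becomes $Q_1Q_2T_L=\lambda_{\rm eff}v^2/2$, with
$$
\lambda_{\rm eff}=\lambda_3+\frac{\bar\lambda\,m_h^2}{\hat s-m_h^2}-\frac{\Delta^2S}{v^2}. \tag{8}
$$
For $M\gg m_W$, the $T_L^2$ term in (6) is dominated by $Q_i\sim m_W$. Using $\int dQ^2/D^2=1/m_W^2$ and (7), it equals
$$
\sigma_L=\Big(\frac{g^2}{16\pi^2}\Big)^2\frac1{32\pi}\int_{4M^2}^s\frac{d\hat s}{\hat s^2}\,\beta\,\langle\lambda_{\rm eff}^2\rangle\,\ell_L(\hat s/s). \tag{9}
$$

The rate for heavy scalars is therefore governed by $\lambda_3$, rather than by the $hAA$ coupling $\bar\lambda$ emphasized in [3,5]. The two agree when $M_{H^\pm}=M_A$, which holds approximately for the benchmarks of [5]. If instead $\lambda_3=0$, then $\lambda_{\rm eff}$ is suppressed by $v^2/M^2$ even for large $\bar\lambda$.

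Let $L=\ln(4M^2/m_W^2)$. The remaining terms in (6) are of three kinds.

1. Each further power of $Q_i^2/M^2$ multiplying $\lambda_{\rm eff}^2$ costs a factor $m_W^2L/M^2$. The $\Delta^2$ part of $|a_1|^2$ is of the same order.
2. The transverse terms give, at leading logarithm,
$$
\sigma_T=\mathcal NL^2\int\frac{d\hat s}{\hat s^2}\,\beta\,\langle\ell_0T_0^2+\ell_2T_2^2\rangle . \tag{10}
$$
The purely gauge parts of $T_1$ and $T_L$ contribute at the same order in $g$, with fewer logarithms.
3. The last integral in (7) is suppressed by $Q_1Q_2/\omega$. The $T_LT_0$ interference is therefore of order $(\lambda v^2/M^2)\,\sigma_T$, where $\lambda=\max(|\lambda_3|,|\bar\lambda|)$. So are the other interferences between gauge and quartic terms.

### 4.2 Upper limit

Take $M\ge1$ TeV. Equation (1) gives $|\lambda_3-\bar\lambda|<13.61$, and so $M_{H^\pm}^2>0.587\ \text{TeV}^2$. By (2),
$$
0\le\frac{\Delta^2S}{v^2}\le\frac{(\lambda_3-\bar\lambda)^2v^2}{2M_{H^\pm}^2}<9.6 .
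$$
Since $9.6+1.04<4\pi$, eqs. (1) and (8) imply
$$
|\lambda_{\rm eff}|\le4\pi\,\frac{\hat s}{\hat s-m_h^2} \tag{11}
$$
at every energy and angle. Equality holds for $\lambda_3=\bar\lambda=4\pi$. This choice therefore maximizes $\sigma_L$ at fixed $M$.

For $\lambda_3=\bar\lambda=\lambda$ and $m_h^2\ll\hat s$, eq. (9) reads
$$
\sigma_L=0.02823\ \text{fb}\;\frac{\text{TeV}^2}{s}\,\lambda^2I(\tau_0),\qquad
I(\tau_0)=\int_{\tau_0}^1\frac{d\tau}{\tau^2}\sqrt{1-\frac{\tau_0}{\tau}}\;\ell_L(\tau),\qquad \tau_0=\frac{4M^2}{s}. \tag{12}
$$
Set $b=\sqrt{1-\tau_0}$ and $Y=\ln\frac{1+b}{1-b}$. Integrating the logarithms by parts and substituting $\tau=\tau_0\cosh^2(t/2)$ gives
$$
I=\frac{2}{3\tau_0}\Big(Y-2b-\frac83b^3\Big)+\int_0^Y t\tanh\frac t2\,dt , \tag{13}
$$
$$
\int_0^Y t\tanh\frac t2\,dt=\frac{Y^2}2-\frac{\pi^2}6+2Y\ln(1+e^{-Y})-2\,\mathrm{Li}_2(-e^{-Y}).
$$
The function $I$ decreases with $\tau_0$. It equals $2.42$, $2.24$ and $2.08$ at $\sqrt{\tau_0}=0.290$, $0.295$ and $0.300$.

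Both colliders have $\int\mathcal L=100\ \text{fb}^{-1}\times s/\text{TeV}^2$. The 1000-event condition is thus $\lambda^2I\ge354$ in either case. For $\lambda=4\pi$ it gives
$$
\boxed{\,2M_A\le0.295\sqrt s\,} \tag{14}
$$

At this boundary, $m_W^2L/M^2$ is about 2% at 10 TeV and 0.3% at 30 TeV. The integral is dominated by $\tau\approx0.15$, where $\ell_0/\ell_L\approx3$ and $\ell_2/\ell_L\approx4$. Consequently
$$
\frac{\sigma_T}{\sigma_L}\lesssim\frac{4g^4L^2}{16(4\pi)^2}\lesssim3\% ,
$$
and $\sigma_T$ falls further at larger masses. Since $d\ln I/d\ln M\approx-4.5$, the terms omitted from (12) move the limit by about 1%.

### 4.3 Points that attain the limit

Choose
$$
\lambda_2=\lambda_1,\qquad\lambda_3=\lambda,\qquad\lambda_4=\lambda_5=-\lambda/2 . \tag{15}
$$
Then $\bar\lambda=\lambda$, $\lambda_{345}=0$, $M_{H^\pm}=M$ and $M_H^2=M^2-\lambda v^2/2$. Table 2 shows the reach along this family.

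| $\lambda$ | required $I$ | $2M/\sqrt s$ | $2M$ at 10 TeV | $2M$ at 30 TeV |
|---|---|---|---|---|
| 2 | 88.6 | 0.107 | 1.07 | 3.2 |
| 4 | 22.1 | 0.164 | 1.64 | 4.9 |
| 8 | 5.54 | 0.239 | 2.39 | 7.2 |
| $4\pi$ | 2.24 | 0.295 | 2.95 | 8.85 |

*Table 2: Reach in TeV for the family (15), from $\sigma_L$ alone.*

All of these points have $\lambda v^2/M^2<0.45$. We check the constraints in turn.

- **Vacuum.** Positivity holds because $\lambda_3>0$ and $\lambda_3+\lambda_4-|\lambda_5|=0$. The inert vacuum is the global minimum because, in addition, $\mu_2^2=M_H^2>0$.
- **Unitarity and perturbativity.** The scattering eigenvalues [13] are $\lambda/2$, $\pm3\lambda/2$, $\lambda_1\pm\lambda/2$ and $3\lambda_1\pm3\lambda/2$. The largest is at most $19.7<8\pi$. No quartic vertex exceeds $4\pi$.
- **Electroweak precision.** The one-loop formulas of [2] give a vanishing $T$ parameter and an $S$ parameter of about $-\lambda v^2/(48\pi M^2)$. Its magnitude is at most about $0.003$.
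- **Collider bounds.** All new scalars are heavier than 470 GeV, so the LEP and invisible-decay bounds do not apply. The $h\gamma\gamma$ coupling shifts by about $-\lambda v^2/(39M^2)$, which is $-1.1\%$ at most. This lies inside the range $[-2\%,10\%]$ quoted in [5].
- **Direct detection.** The tree-level cross section vanishes with $\lambda_{345}$. A loop-induced $hHH$ coupling can be cancelled by adjusting $\lambda_{345}$ at fixed $\lambda_3$.

It remains to check the relic density, which is imposed as an upper bound in [3–5]. At leading power, each of the channels $HH\to W_LW_L,\,Z_LZ_L$ and $AA\to W_LW_L,\,hh$ has an amplitude of modulus $\lambda$. Both initial states therefore have $\sigma v_{\rm rel}\ge3\lambda^2/(64\pi M^2)$.

The equilibrium fractions obey $r_H+3r_A=1$ and $r_H\ge1/4$, so $r_H^2+r_A^2\ge1/8$. Dropping all other terms in the coannihilation sum [14] gives
$$
\sigma_{\rm eff}v_{\rm rel}\gtrsim\frac{3\lambda^2}{512\pi M^2}=2.2\times10^{-26}\,\frac{\text{cm}^3}{\text{s}}\,\Big(\frac{\lambda\ \text{TeV}}{M}\Big)^2 .
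$$
The thermal value is $2.2\times10^{-26}\ \text{cm}^3/\text{s}$ [15]. Every entry of Table 2 exceeds it, the last row by a factor of at least 8. The points are thus underabundant, and (14) is attained. The two extremal spectra are $(M_H,M_A)=(1.34,1.475)$ TeV and $(4.38,4.425)$ TeV.

### 4.4 Comparison with published results

The benchmark HP4 of [4] has $M=677$ GeV and $\lambda_3=4.14$. Equation (12) gives 0.20 fb for it at 10 TeV. HP9 has $M=986$ GeV and $\lambda_3=2.78$, and gives 0.025 fb at 10 TeV and 0.087 fb at 30 TeV. All other benchmarks heavier than HP4 have $\lambda_3<0.9$. We thus recover both muon collider reaches of [3], 1.4 and 2 TeV.

Equation (9) also describes $Z$ fusion into $HH$. One replaces $A\to H$, $H^\pm\to A$, $\lambda_3\to\bar\lambda$ and $\bar\lambda\to\lambda_{345}$, and multiplies by the luminosity ratio $0.106$. The benchmark of [7] has $M_H=1$ TeV and $M_A=1.2$ TeV, for which $\lambda_{\rm eff}$ varies between 11.9 and 14.5. At 10 TeV this brackets the cross section between 0.046 and 0.069 fb. The simulation in [7] gives 0.063 fb with loose cuts.

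## 5. Guaranteed reach

The longitudinal amplitude can be made small by a choice of parameters. The two transverse amplitudes cannot both be small, because (4) gives
$$
T_0+T_2=F \tag{16}
$$
for all virtualities and any charged scalar mass. We now turn this identity into a bound that involves no expansion.

Define the purely kinematic, non-negative functions
$$
W_2=\int\! d\mu\,U,\qquad W_0=\int\! d\mu\,|w|^2-\frac{\big(\int d\mu\,s_1s_2\,\mathrm{Re}\,w\big)^2}{\int d\mu\,s_1^2s_2^2}.
$$
In (6), drop $|a_1|^2$ and minimize over $T_L$ at fixed $\hat s$, $Q_i^2$ and $\theta$. The $d\mu$ integral is then at least $W_0T_0^2+W_2T_2^2$. By (16) and the Cauchy–Schwarz inequality,
$$
W_0T_0^2+W_2T_2^2\ge F^2\,\frac{W_0W_2}{W_0+W_2}.
$$

Now fix a reference mass $M_*\ge0.15$ TeV and let $M\le M_*$. Restrict the integral to $\hat s\ge4M_*^2$. There $\beta\ge\beta_*=(1-4M_*^2/\hat s)^{1/2}$, and (1) gives
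$$
F\ge F_*=1-\frac{1.04\,v^2}{4M_*^2-m_h^2}>0 .
$$
Hence every allowed point with $M_A\le M_*$ satisfies
$$
\boxed{\ \sigma\ge\sigma_*=\mathcal NF_*^2\int_{4M_*^2}^s\! d\hat s\,\beta_*\int\! dQ_1^2dQ_2^2\,\frac{Q_1^2Q_2^2}{D_1^2D_2^2}\,\frac{W_0W_2}{W_0+W_2}\ } \tag{17}
$$
This inequality is exact at tree level. Its right-hand side contains no IDM parameter.

**Evaluation.** We evaluate $\sigma_*$ for $m_W\ll M_*\ll\sqrt s$. Logarithms of $m_W$ arise only where at least one virtuality is small, so (7) determines all of them.

Set $Q_2=0$, $\xi=\hat s/(\hat s+Q_1^2)$ and $\rho=\ln(s/\hat s)-3/2$. For small $y$ we have $\ell_0\simeq\ell_2\simeq2\ln(1/y)-3$, so
$$
\frac{W_0W_2}{W_0+W_2}\simeq\frac{\xi^2(\rho+\ln\xi)}{\hat s^2}.
$$
With $\hat L=\ln(\hat s/m_W^2)$, and omitting the factor $1/\hat s^2$, the $Q_1^2$ integral is
$$
\rho(\hat L-1)+\int_0^1\! d\xi\,\frac{\xi(\rho+\ln\xi)-\rho}{1-\xi}=\rho(\hat L-2)+1-\frac{\pi^2}6 .
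$$
The two beams enter symmetrically. Up to terms independent of $m_W$, the double integral is therefore
$$
\frac1{\hat s^2}\Big[\rho(\hat L-2)^2-2\Big(\frac{\pi^2}6-1\Big)(\hat L-2)\Big].
$$

Finally, put $u=4M_*^2/\hat s$. Under the normalized weight $\frac32\sqrt{1-u}\,du$, the variable $-\ln u$ has mean $\frac83-2\ln2$ and variance $\frac{40}9-\frac{\pi^2}3$. This gives
$$
\sigma_*\simeq\frac{\mathcal NF_*^2}{6M_*^2}\Big[\Big(\ln\frac s{M_*^2}-\frac{25}6\Big)l^2-\Big(\frac{62}9-\frac{\pi^2}3\Big)l+O(l^0)\Big],\qquad l=\ln\frac{M_*^2}{m_W^2}+\frac23 , \tag{18}
$$
where $\mathcal N=3.21\times10^{-4}\ \text{fb}\,\text{TeV}^2$.

For $M_*=0.45$ TeV and $\sqrt s=30$ TeV, we find $l=4.11$ and $F_*^2=0.848$, and the bracket equals 56.8. Thus $\sigma_*\simeq0.0127$ fb, which is 14% above the threshold. The $O(l^0)$ term, which we have not computed, is of relative order $1/l^2\approx6\%$. At this accuracy every allowed point with $2M_A\le0.9$ TeV is accessible. At 10 TeV, eq. (18) stays below the threshold and gives no guarantee.

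**Sharpness.** For vanishing portal couplings, the on-shell amplitudes are $T_2=r$ and $T_0=1-r$, with $r=k_T^2/(k_T^2+M^2)$. With $\zeta=(1+\beta\cos\theta)/2$, the measure $\beta\,d\hat s\,d\cos\theta/\hat s^2$ is proportional to $\zeta(1-\zeta)\,d\zeta\,dr$. So $r$ is uniformly distributed on $[0,1]$.

The average of $T_0^2+T_2^2$ is then $2/3$, while the bound uses $1/2$. At leading logarithm, no bound valid for all couplings in (1) can exceed (17) by more than a factor $4/3$.

## 6. Conclusion and Outlook

We have replaced the benchmark estimates for $AA$ production at muon colliders by bounds over the whole IDM parameter space. The maximal tree-level reach is $2M_A=0.295\sqrt s$, and allowed points attain it. It exceeds the values of [3] by factors of 2.1 at 10 TeV and 4.4 at 30 TeV, and lies beyond the mass range of the later $AA$ study [5]. The exact inequality (17) adds a reach that holds for all parameter choices, about 0.9 TeV at 30 TeV.

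As in [3], these are leading-order statements about event numbers, not discovery significances. Loop corrections will be sizeable at $\lambda=4\pi$, where a 30% change in the effective coupling moves the reach by about 12–15%. The gain at 30 TeV does not rely on this regime, since $\lambda=2$ already gives 3.2 TeV. We have not treated hadron colliders, CLIC or the THDMa. The next step is to extend the background analysis of [5] to the family (15), where the $A$–$H$ splitting of the extremal points is about 135 GeV at 10 TeV and 43 GeV at 30 TeV.
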